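\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath, amsthm, mathtools, tikz-cd, enumerate}
\usepackage{hyperref}
\usepackage[alphabetic]{amsrefs}

\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\bCat}{\mathbf{Cat}}
\newcommand{\bSpan}{\mathbf{Span}}
\newcommand{\Cart}{\mathrm{Cart}}
\newcommand{\Cocart}{\mathrm{Cocart}}
\newcommand{\Fib}{\mathrm{Fib}^{\mathrm{BC}}}
\newcommand{\Str}{\mathrm{Str}}
\newcommand{\Un}{\mathrm{Un}}
\newcommand{\Unf}{\mathrm{Unf}}
\newcommand{\cc}{\mathrm{cc}}
\newcommand{\ct}{\mathrm{ct}}
\newcommand{\cart}{\mathrm{cart}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\ladj}{\textup{-ladj}}
\newcommand{\radj}{\textup{-radj}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
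\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\title[A short proof of the universality of unfurling]{A short proof of the\\ universality of unfurling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cnossen, Lenz, and Ramzi proved that Barwick's unfurling construction computes the universal extension of an adjointable functor to the $(\infty,2)$-category of spans. We give a simpler proof, for arbitrary span pairs and in both variances. It rests on one computation of Hom-categories and on the Yoneda lemma, and it uses neither Barwick's fibration theorem nor the duality theorem of Barwick--Glasman--Nardin.

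The same computation also treats contravariant right adjointable functors, with no passage to presheaves.
\end{abstract}
\maketitle

\section{Introduction}

A functor out of a \emph{span category} records pullbacks, pushforwards, and the base change equivalences between them. This is how one organizes, for instance, spectral Mackey functors \cite{Barwick}, motivic norms \cite{BH}, and sheaf theories in derived algebraic geometry \cite{GR}.

Often one starts with a functor $F$ to $\Cat_\infty$ that records only one of the two directions, the other being given by adjoints. There are then two ways to extend $F$ to spans:
\begin{itemize}
\item Barwick's \emph{unfurling} \cite{Barwick} takes the fibration $p\colon\Ee\to\Cc$ classified by $F$, forms the category of spans in $\Ee$ with $p$-cartesian left leg, and straightens the result.
\item The \emph{universal property} of the $(\infty,2)$-category of spans, due to Gaitsgory--Rozenblyum \cite{GR}, Macpherson \cite{Macpherson}, and Stefanich \cite{Stefanich}, says that $F$ has a unique extension to a 2-functor.
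\end{itemize}

Cnossen, Lenz, and Ramzi \cite[Theorem~3.13]{CLR} lifted the first construction to $(\infty,2)$-categories and showed that it agrees with the second. This note gives a simpler proof of their result.

\begin{mainthm}[Theorem~\ref{thm:main}]
For all span pairs $(\Cc,\Cc_L)$ and $(\Cc,\Cc_R)$, the covariant and contravariant 2-categorical unfurling constructions are inverse to the restriction functors
\begin{align*}
\Fun_2(\bSpan(\Cc,\Cc_L,\Cc),\bCat_\infty)&\longrightarrow\Fun_{L\radj}(\Cc,\Cat_\infty),\\
\Fun_2(\bSpan(\Cc,\Cc,\Cc_R),\bCat_\infty)&\longrightarrow\Fun_{R\ladj}(\Cc^\op,\Cat_\infty).
\end{align*}
In particular, if $\Cc$ has pullbacks and $F\colon\Cc\to\Cat_\infty$ is right adjointable, then the universal extension $\bSpan(\Cc)\to\bCat_\infty$ of $F$ is its unfurling.
\end{mainthm}

As in \cite{CLR}, there are two things to prove: that the 2-functor $\bSpan(p)$ is a 1-cocartesian fibration, and that its straightening extends $F$. The original proof imports a substantial theorem for each. We replace both by direct arguments.
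\begin{itemize}
\item For the first point, \cite{CLR} reduces to underlying $(\infty,1)$-categories and applies Barwick's criterion for cocartesian morphisms of span categories \cite[Theorem~12.2]{Barwick}, in the form given by Haugseng--Hebestreit--Linskens--Nuiten \cite[Theorem~3.1]{HHLN}; see also \cite{Rush}. We use instead that a cartesian left leg is determined by its target and its image in $\Cc$. The fibers of $\bSpan(p)$ on Hom-categories are therefore fibers of $p$ on mapping spaces (Lemma~\ref{lem:hom}). The condition that a span be cocartesian then becomes the definition of a cocartesian morphism of $\Ee$.
\item For the second point, the contravariant case in \cite{CLR} uses the main theorem of Barwick--Glasman--Nardin \cite{BGN}. Their proof combines an analysis of the double dual of a fibration with To\"en's computation of the automorphisms of $\Cat_\infty$ \cite{Toen}; other treatments are in \cite{HHLN} and \cite[Section~8.6]{Kerodon}. We get the comparison from the Yoneda lemma, by applying the span construction to maps out of $K\times\Cc_{/X}$ (Lemma~\ref{lem:dual}).
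\end{itemize}

Beyond basic $\infty$-category theory, we use only what is needed to state the theorem: the span 2-category with its universal property, and straightening. Our fibration theorem also dispenses with the hypothesis of \cite[Theorem~3.8]{CLR} that $p$ be a cartesian fibration or $\Cc_L$ be left cancellable. Neither is automatic in the covariant case. Finally, in Section~\ref{sec:third} we deduce the remaining variant \cite[Proposition~4.1]{CLR} from the same lemma on Hom-categories.

Several of our ideas have precedents. Testing a square of Hom-categories on fibers is also how \cite[Lemma~3.3]{CLR} is proved. Cnossen--Lenz--Linskens \cite[Lemma~5.6]{CLL} verify directly on Hom-categories that certain spans are 2-cocartesian over an $(\infty,1)$-category. Lifting a slice of $\Cc$ along cartesian morphisms appears in the work of Elmanto--Haugseng \cite[Section~2.3]{EH}. Recovering a straightening from maps out of slices is the classical Yoneda lemma for fibrations, cf.\ \cite{GHN}.

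\subsection*{Conventions}
We use $\infty$-categories as in \cite{HTT}, with all notions of fibration understood invariantly under equivalence, and we enlarge the universe so that $\Cc$ is small. Our notation mostly follows \cite{CLR}, whose arXiv version we cite. We write $\Map$ for mapping spaces, $\Hom$ for Hom-categories in an $(\infty,2)$-category, and $\Fun_2$ for the $\infty$-category of 2-functors. The superscripts $\op$ and $\co$ reverse 1-morphisms and 2-morphisms, respectively.

Given $p\colon\Ee\to\Cc$, objects $x,y,\dots$ of $\Ee$ always lie over $X,Y,\dots$, and $\Map^f(x,y)$ is the fiber of $\Map_\Ee(x,y)\to\Map_\Cc(X,Y)$ over $f$. Thus a morphism $b\colon u\to y$ over $r$ is cocartesian if and only if $-\circ b\colon\Map^s(y,z)\to\Map^{sr}(u,z)$ is an equivalence for all $z$ and all $s\colon Y\to Z$.

\section{Span 2-categories and their universal property}

We first fix notation for spans and state the universal property.

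\begin{definition}
An \emph{adequate triple} $(\Cc,\Cc_L,\Cc_R)$ consists of an $\infty$-category and two wide subcategories with the following property: any $m\colon V\to Y$ in $\Cc_L$ and $r\colon U\to Y$ in $\Cc_R$ fit into a pullback square
\begin{equation}\label{eq:base}
\begin{tikzcd}
W\rar{r'}\dar[swap]{m'} & V\dar{m}\\
U\rar{r} & Y
\end{tikzcd}
\end{equation}
with $m'\in\Cc_L$ and $r'\in\Cc_R$. We call such pullback squares \emph{admissible}. Morphisms of adequate triples are functors preserving both subcategories and the admissible squares. We call $(\Cc,\Cc_L)$ a \emph{span pair} if $(\Cc,\Cc_L,\Cc)$ is adequate.
\end{definition}

There is a functor $\bSpan$ from adequate triples to $(\infty,2)$-categories, defined by a 2-fold Segal space of diagrams in $\Cc$; see \cite{Haugseng}, \cite{Macpherson}, or \cite[Section~3.1]{Stefanich}. We need the following features of its construction.
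\begin{enumerate}
\item[(S1)] The objects of $\bSpan(\Cc,\Cc_L,\Cc_R)$ are those of $\Cc$, and $\Hom(X,Y)$ is the full subcategory of $\Cc_{/X}\times_\Cc\Cc_{/Y}$ on the spans
\[
(l,r)=\bigl(X\xleftarrow{\;l\;}U\xrightarrow{\;r\;}Y\bigr),\qquad l\in\Cc_L,\quad r\in\Cc_R.
\]
Composition is by pullback: $(m,s)\circ(l,r)\simeq(lm',sr')$ in the notation of \eqref{eq:base}. A morphism of triples acts by being applied to these diagrams.
\item[(S2)] The functor $\bSpan$ preserves limits, which for adequate triples are formed componentwise \cite[Lemma~2.4]{HHLN}. There are natural equivalences
\[
\bSpan(\Cc,\Cc^\simeq,\Cc)\simeq\Cc\qquad\text{and}\qquad\bSpan(\Cc,\Cc,\Cc^\simeq)\simeq\Cc^\op.
\]
\end{enumerate}
These equivalences define the inclusions $\Cc\to\bSpan(\Cc,\Cc_L,\Cc)$ and $\Cc^\op\to\bSpan(\Cc,\Cc,\Cc_R)$. We abbreviate $\bSpan(\Cc,\Cc,\Cc)$ to $\bSpan(\Cc)$.

\begin{definition}
Let $(\Cc,\Cc_L)$ and $(\Cc,\Cc_R)$ be span pairs.
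\begin{enumerate}[(1)]
\item A functor $F\colon\Cc\to\Cat_\infty$, written $f\mapsto f_!$, is \emph{right $L$-adjointable} if $m_!$ has a right adjoint $m^*$ for all $m\in\Cc_L$, and the Beck--Chevalley map $r'_!m'^*\to m^*r_!$ is invertible for all pullbacks \eqref{eq:base} with $m\in\Cc_L$. These functors form an $\infty$-category $\Fun_{L\radj}(\Cc,\Cat_\infty)$. Its morphisms are the transformations $\alpha$ whose mates $\alpha m^*\to m^*\alpha$ are invertible for all $m\in\Cc_L$.
\item A functor $F\colon\Cc^\op\to\Cat_\infty$, written $f\mapsto f^*$, is \emph{left $R$-adjointable} if $r^*$ has a left adjoint $r_!$ for all $r\in\Cc_R$, and the Beck--Chevalley map $r'_!m'^*\to m^*r_!$ is invertible for all pullbacks \eqref{eq:base} with $r\in\Cc_R$. These functors form an $\infty$-category $\Fun_{R\ladj}(\Cc^\op,\Cat_\infty)$. Its morphisms are the transformations $\alpha$ whose mates $r_!\alpha\to\alpha r_!$ are invertible for all $r\in\Cc_R$.
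\end{enumerate}
\end{definition}

\begin{theorem}[{\cite[Theorem~4.2.6]{Macpherson}; see also \cites{GR,Stefanich}}]\label{thm:up}
Restriction along the two inclusions defines equivalences
\begin{align*}
\Fun_2(\bSpan(\Cc,\Cc_L,\Cc),\bCat_\infty)&\simeq\Fun_{L\radj}(\Cc,\Cat_\infty),\\
\Fun_2(\bSpan(\Cc,\Cc,\Cc_R),\bCat_\infty)&\simeq\Fun_{R\ladj}(\Cc^\op,\Cat_\infty).
\end{align*}
\end{theorem}

\section{Unfurling via Hom-categories}

In this section we construct the 2-categorical unfurling and prove the Main Theorem.

\subsection{Fibrations of 2-categories}

We will only meet fibrations whose fibers are $(\infty,1)$-categories.

\begin{definition}
Let $P\colon\Dd\to\Bb$ be a 2-functor. A morphism $\varphi\colon x\to y$ of $\Dd$ is \emph{2-cocartesian} if
\begin{equation}\label{eq:cocart}
\begin{tikzcd}[column sep=large]
\Hom(y,z)\rar{-\circ\varphi}\dar[swap]{P} & \Hom(x,z)\dar{P}\\
\Hom(Py,Pz)\rar{-\circ P\varphi} & \Hom(Px,Pz)
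\end{tikzcd}
\end{equation}
is a pullback for all $z$. We call $P$ a \emph{1-cocartesian fibration} if it induces right fibrations on Hom-categories and every morphism $Px\to Y$ has a 2-cocartesian lift with source $x$. These fibrations, together with the 2-functors over $\Bb$ that preserve 2-cocartesian morphisms, form an $\infty$-category $\Cocart_1(\Bb)$.

Using postcomposition and left fibrations instead, one defines \emph{2-cartesian morphisms}, \emph{1-cartesian fibrations}, and $\Cart_1(\Bb)$.
\end{definition}

Equivalences of right fibrations are detected on fibers. So if the vertical maps in \eqref{eq:cocart} are right fibrations, the square is a pullback as soon as it induces equivalences on all vertical fibers.

\begin{theorem}[{\cite[Theorems~6.1 and~6.20, Remark~6.12]{Nuiten}}]\label{thm:str}
There are equivalences
\[
\Str^\cc\colon\Cocart_1(\Bb)\simeq\Fun_2(\Bb,\bCat_\infty),\qquad
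\Str^\ct\colon\Cart_1(\Bb)\simeq\Fun_2(\Bb^\op,\bCat_\infty),
\]
natural in the $(\infty,2)$-category $\Bb$. When $\Bb$ is an $(\infty,1)$-category, they are the usual straightening equivalences.
\end{theorem}

We denote their inverses by $\Un^\cc$ and $\Un^\ct$.

\subsection{Fibrations of span 2-categories}

Throughout this subsection, $(\Cc,\Cc_L,\Cc_R)$ is an adequate triple and $p\colon\Ee\to\Cc$ is a functor that has all cartesian lifts of morphisms in $\Cc_L$. Let $\Ee_L^\cart$ be the wide subcategory of these lifts, and put $\Ee_R=p^{-1}(\Cc_R)$.

\begin{observation}[{\cite[Proposition~2.6]{HHLN}}]\label{obs:adequate}
Let $c\colon v\to y$ in $\Ee_L^\cart$ and $b\colon u\to y$ in $\Ee_R$ lie over $m$ and $r$. Form the pullback \eqref{eq:base} and choose a cartesian lift $c'\colon w\to u$ of $m'$. Since $c$ is cartesian, there is a unique way to complete this to a square
\begin{equation}\label{eq:total}
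\begin{tikzcd}
w\rar{b'}\dar[swap]{c'} & v\dar{c}\\
u\rar{b} & y
\end{tikzcd}
\end{equation}
over \eqref{eq:base}. This square is a pullback, because for every $t\in\Ee$ we have
\begin{align*}
\Map(t,w)&\simeq\Map(t,u)\times_{\Map(T,U)}\Map(T,W)\\
&\simeq\Map(t,u)\times_{\Map(T,Y)}\Map(T,V)\simeq\Map(t,u)\times_{\Map(t,y)}\Map(t,v).
\end{align*}
Hence $(\Ee,\Ee_L^\cart,\Ee_R)$ is adequate, and its admissible squares are the lifts \eqref{eq:total} of admissible squares in which $c$ and $c'$ are cartesian. In particular, $p$ induces a 2-functor
\[
P=\bSpan(p)\colon\bSpan(\Ee,\Ee_L^\cart,\Ee_R)\longrightarrow\bSpan(\Cc,\Cc_L,\Cc_R).
\]
\end{observation}

\begin{definition}[{cf.\ \cite[Definition~4.1.3]{HL}}]
We call $p$ a \emph{Beck--Chevalley fibration} if it also has all cocartesian lifts of morphisms in $\Cc_R$, and if $b'$ is cocartesian in every admissible square \eqref{eq:total} in which $b$ is cocartesian.\footnote{In \cite[Definition~3.5]{CLR} a converse is also required. We will not need it.} We write $\Fib(\Cc,\Cc_L,\Cc_R)$ for the $\infty$-category of Beck--Chevalley fibrations and of functors over $\Cc$ that preserve cartesian morphisms over $\Cc_L$ and cocartesian morphisms over $\Cc_R$.
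\end{definition}

\begin{theorem}\label{thm:fib}
If $p$ is a Beck--Chevalley fibration, then $P$ is a 1-cocartesian fibration. Its 2-cocartesian morphisms are the spans whose right leg is $p$-cocartesian.
\end{theorem}

The proof rests on the following computation, which needs no Beck--Chevalley condition.

\begin{lemma}\label{lem:hom}
For all $y,z\in\Ee$, the functor $P\colon\Hom(y,z)\to\Hom(Y,Z)$ is a right fibration. If $(m,s)\in\Hom(Y,Z)$ and $c\colon v\to y$ is a cartesian lift of $m$, then $d\mapsto(c,d)$ identifies $\Map^s(v,z)$ with the fiber over $(m,s)$.
\end{lemma}

\begin{proof}
Let $\Aa\subseteq\Ee_{/y}$ and $\Bb\subseteq\Cc_{/Y}$ be the full subcategories on the morphisms in $\Ee_L^\cart$ and $\Cc_L$, respectively. The functor $p\colon\Aa\to\Bb$ is essentially surjective because cartesian lifts exist, and fully faithful by the definition of a cartesian morphism. Therefore
\[
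q\colon\Aa\times_\Ee\Ee_{/z}\longrightarrow\Bb\times_\Cc\Cc_{/Z}
\]
is a map between right fibrations over $\Aa\simeq\Bb$, and so is itself a right fibration. Over $c\in\Aa$ it restricts to $p\colon\Map(v,z)\to\Map(V,Z)$, so its fiber over $(m,s)$ is $\Map^s(v,z)$. Since $\Ee_R=p^{-1}(\Cc_R)$, the functor in the statement is the base change of $q$ to the full subcategory $\Hom(Y,Z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fib}]
Let $\varphi=(x\xleftarrow{a}u\xrightarrow{b}y)$ be a span over $(l,r)$ with $a$ cartesian and $b$ cocartesian. We show that $\varphi$ is 2-cocartesian. By the lemma, we may test the square \eqref{eq:cocart} on the fiber over a span $(m,s)\in\Hom(Y,Z)$.

Choose a cartesian lift $c\colon v\to y$ of $m$ and form the admissible square \eqref{eq:total}. This one square computes the composite of $\varphi$ with $(c,d)$ for every $d\colon v\to z$ in $\Ee_R$. That is, it gives an equivalence
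\[
(c,-)\circ\varphi\simeq(ac',\,-\circ b')\qquad\text{lying over}\qquad(m,-)\circ(l,r)\simeq(lm',\,-\circ r').
\]
Applying the lemma to $c$ and to $ac'$, we see that the map on fibers is
\[
-\circ b'\colon\Map^s(v,z)\longrightarrow\Map^{sr'}(w,z).
\]
This is an equivalence, since $b'$ is cocartesian by the Beck--Chevalley condition.

Given $x$, every span $(l,r)$ out of $X$ has a lift of this form: take a cartesian lift of $l$, and then a cocartesian lift of $r$. Thus $P$ is a 1-cocartesian fibration. As 2-cocartesian lifts are unique, we have found all of them.
\end{proof}

A morphism of Beck--Chevalley fibrations preserves admissible squares by Observation~\ref{obs:adequate}, and the induced 2-functor preserves 2-cocartesian morphisms by the theorem. We therefore obtain a functor
\begin{equation}\label{eq:functor}
\bSpan\colon\Fib(\Cc,\Cc_L,\Cc_R)\longrightarrow\Cocart_1(\bSpan(\Cc,\Cc_L,\Cc_R)).
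\end{equation}

\subsection{Proof of universality}

To apply \eqref{eq:functor} to adjointable functors, we need one direction of a standard dictionary.

\begin{proposition}[{cf.\ \cite[Section~3.4]{Macpherson}, \cite[Proposition~3.11]{CLR}}]\label{prop:dictionary}
For span pairs $(\Cc,\Cc_L)$ and $(\Cc,\Cc_R)$, unstraightening restricts to functors
\begin{align*}
\Un^\cc&\colon\Fun_{L\radj}(\Cc,\Cat_\infty)\longrightarrow\Fib(\Cc,\Cc_L,\Cc),\\
\Un^\ct&\colon\Fun_{R\ladj}(\Cc^\op,\Cat_\infty)\longrightarrow\Fib(\Cc,\Cc,\Cc_R).
\end{align*}
\end{proposition}

\begin{proof}
In the covariant case, the counit $m_!m^*y\to y$ defines a lift $c\colon m^*y\to y$ of $m\in\Cc_L$. This lift is cartesian, as composition with $c$ is the equivalence
\[
\Map^g(t,m^*y)\simeq\Map_{\Ee_V}(g_!t,m^*y)\simeq\Map_{\Ee_Y}(m_!g_!t,y)\simeq\Map^{mg}(t,y).
\]
A transformation $\alpha$ sends $c$ to the mate $\alpha m^*y\to m^*\alpha y$ followed by a cartesian morphism. So if $\alpha$ is adjointable, it preserves these lifts. Dually, in the contravariant case the units $u\to r^*r_!u$ define cocartesian lifts over $\Cc_R$, which adjointable transformations preserve.

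In either case, consider an admissible square \eqref{eq:total} with $b$ cocartesian, so that $y=r_!u$, $v=m^*r_!u$, and $w=m'^*u$. Then $b'$ is a cocartesian morphism followed by a map $\beta\colon r'_!m'^*u\to m^*r_!u$ in $\Ee_V$. The relation $cb'\simeq bc'$ says that $\beta$ is adjoint to
\[
m_!r'_!m'^*u\simeq r_!m'_!m'^*u\xrightarrow{\text{counit}}r_!u
\]
in the covariant case, and to
\[
m'^*u\xrightarrow{\text{unit}}m'^*r^*r_!u\simeq r'^*m^*r_!u
\]
in the contravariant case. So $\beta$ is the Beck--Chevalley map. It is invertible by assumption, and hence $b'$ is cocartesian.
\end{proof}

\begin{definition}[{\cite[Definition~3.12]{CLR}}]
The \emph{covariant} and \emph{contravariant unfurling constructions} are the composites
\[
\Unf^{\mathrm{cov}}=\Str^\cc\circ\bSpan\circ\Un^\cc
\qquad\text{and}\qquad
\Unf^{\mathrm{con}}=\Str^\cc\circ\bSpan\circ\Un^\ct
\]
of the functors from Proposition~\ref{prop:dictionary}, \eqref{eq:functor}, and Theorem~\ref{thm:str}.
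\end{definition}

\begin{theorem}\label{thm:main}
For all span pairs $(\Cc,\Cc_L)$ and $(\Cc,\Cc_R)$, the functors $\Unf^{\mathrm{cov}}$ and $\Unf^{\mathrm{con}}$ are inverse to the two restriction functors of Theorem~\ref{thm:up}.
\end{theorem}

The contravariant case needs one more lemma. A morphism over an equivalence is cocartesian precisely if it is invertible, so every cartesian fibration $p\colon\Ee\to\Cc$ is a Beck--Chevalley fibration for the triple $(\Cc,\Cc,\Cc^\simeq)$. Thus \eqref{eq:functor} specializes to a functor
\[
D\colon\Cart(\Cc)\longrightarrow\Cocart(\Cc^\op),\qquad D\Ee=\bSpan\bigl(\Ee,\Ee^\cart,p^{-1}(\Cc^\simeq)\bigr),
\]
from ordinary cartesian fibrations to ordinary cocartesian fibrations. The following statement is due to Barwick--Glasman--Nardin \cite[Theorem~1.7]{BGN}; we prove it directly.

\begin{lemma}\label{lem:dual}
There is a natural equivalence $\Str^\ct\simeq\Str^\cc\circ D$.
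\end{lemma}

\begin{proof}
For $K\in\Cat_\infty$ and $X\in\Cc$, consider the functor $K\times\Map_\Cc(-,X)\colon\Cc^\op\to\Cat_\infty$. Its cartesian and cocartesian unstraightenings are $K\times\Cc_{/X}$ and $K\times(\Cc_{/X})^\op$, naturally in $K$ and $X$. Indeed, both unstraightenings preserve products and send constant functors to projections, and on space-valued functors they are opposite to each other. The Yoneda lemma therefore gives equivalences
\begin{align*}
\Map_{\Cart(\Cc)}(K\times\Cc_{/X},\Ee)&\simeq\Map(K,\Str^\ct(\Ee)(X)),\\
\Map_{\Cocart(\Cc^\op)}(K\times(\Cc_{/X})^\op,D\Ee)&\simeq\Map(K,\Str^\cc(D\Ee)(X)),
\end{align*}
natural in $K$, $X$, and $\Ee$. For fixed $X$, both are given by restriction to $K\times\{\id_X\}$.

Since $\Cc_{/X}\to\Cc$ is a right fibration, the triple defining $D(K\times\Cc_{/X})$ is the product of $(K,K^\simeq,K)$ and $(\Cc_{/X},\Cc_{/X},(\Cc_{/X})^\simeq)$. By (S2) we get a natural equivalence
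\[
D(K\times\Cc_{/X})\simeq K\times(\Cc_{/X})^\op
\]
over $\Cc^\op$. The effect of $D$ on mapping spaces is thus a map
\[
\Map(K,\Str^\ct(\Ee)(X))\longrightarrow\Map(K,\Str^\cc(D\Ee)(X)),
\]
natural in $K$, $X$, and $\Ee$. By the Yoneda lemma in $K$, it comes from a natural transformation $\theta\colon\Str^\ct\to\Str^\cc\circ D$.

To see that $\theta$ is invertible, fix $X$. By (S2) there is an equivalence
\[
j\colon\Ee_X\simeq\bSpan(\Ee_X,\Ee_X^\simeq,\Ee_X)\simeq(D\Ee)_X,
\]
natural in $\Ee$. For the fibration $K\times\Cc_{/X}$, it restricts to the identity of $K\times\{\id_X\}$. Naturality of $j$ now gives
\[
(Df)|_{K\times\{\id_X\}}\simeq j\circ f|_{K\times\{\id_X\}},
\]
naturally in $f\in\Map_{\Cart(\Cc)}(K\times\Cc_{/X},\Ee)$. So the component of $\theta$ at $(\Ee,X)$ is the equivalence $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:up}, it suffices to show that the unfurling of $F$ restricts to $F$, naturally in $F$. Let $p\colon\Ee\to\Cc$ be the relevant unstraightening of $F$. By naturality of straightening, the restriction classifies the base change of $\bSpan(p)$ to $\Cc$ or $\Cc^\op$. By (S2), we may compute this base change on adequate triples.

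In the covariant case we pull back to $(\Cc,\Cc^\simeq,\Cc)$. A cartesian morphism over an equivalence is invertible, so we get $\bSpan(\Ee,\Ee^\simeq,\Ee)\simeq\Ee$, whose straightening is $F$. In the contravariant case we pull back to $(\Cc,\Cc,\Cc^\simeq)$ and get $D\Ee$, whose straightening is $F$ by Lemma~\ref{lem:dual}. All these identifications are natural in $F$.
\end{proof}

\section{The contravariant right adjointable case}\label{sec:third}

Let $(\Cc,\Cc_L)$ be a span pair. A functor $F\colon\Cc^\op\to\Cat_\infty$ is \emph{right $L$-adjointable} if $m^*$ has a right adjoint $m_*$ for all $m\in\Cc_L$, and the Beck--Chevalley map $r^*m_*\to m'_*r'^*$ is invertible for all pullbacks \eqref{eq:base} with $m\in\Cc_L$. Applying Theorem~\ref{thm:up} to $(-)^\op\circ F$ shows that such an $F$ extends uniquely to a 2-functor on
\[
\bSpan(\Cc,\Cc,\Cc_L)^\co\simeq\bSpan(\Cc,\Cc_L,\Cc)^{\co\,\op}.
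\]
In \cite{CLR}, this extension is identified by using presheaves to embed $F$ into a functor with additional left adjoints. With Lemma~\ref{lem:hom} we can work with $F$ itself.

\begin{proposition}[{\cite[Proposition~4.1]{CLR}}]\label{prop:third}
Let $F\colon\Cc^\op\to\Cat_\infty$ be right $L$-adjointable, with cartesian unstraightening $p\colon\Ee\to\Cc$. Then
\[
P^\co\colon\bSpan(\Ee,\Ee_L^\cart,\Ee)^\co\longrightarrow\bSpan(\Cc,\Cc_L,\Cc)^\co
\]
is a 1-cartesian fibration, and $\Str^\ct(P^\co)$ is the unique extension of $F$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:hom}, $P^\co$ induces left fibrations on Hom-categories. Given a span $(m,s)$ from $Y$ to $Z$ and an object $z$ over $Z$, put $y=m_*s^*z$. Let $c\colon v=m^*y\to y$ be the cartesian lift of $m$, and let $d\colon v\to z$ be the lift of $s$ defined by the counit $\varepsilon\colon m^*m_*s^*z\to s^*z$. We claim that $(c,d)$ is 2-cartesian.

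Again we test on fibers. Fix an object $x$, a span $(l,r)$ from $X$ to $Y$, and a cartesian lift $u\to x$ of $l$. By Lemma~\ref{lem:hom}, postcomposition with $(c,d)$ acts on the fiber over $(l,r)$ as
\[
\Map^r(u,y)\longrightarrow\Map^{sr'}(w,z),\qquad b\longmapsto db',
\]
in the notation of \eqref{eq:total}. In terms of the fibers of $p$, the assignment $b\mapsto b'$ applies $m'^*$, and composition with $d$ is composition with $r'^*\varepsilon$. Our map is therefore a map
\[
\Map_{\Ee_U}(u,r^*m_*s^*z)\longrightarrow\Map_{\Ee_W}(m'^*u,r'^*s^*z)\simeq\Map_{\Ee_U}(u,m'_*r'^*s^*z),
\]
given by postcomposition with the value at $s^*z$ of
\[
r^*m_*\xrightarrow{\text{unit}}m'_*m'^*r^*m_*\simeq m'_*r'^*m^*m_*\xrightarrow{\text{counit}}m'_*r'^*.
\]
This is the Beck--Chevalley map, which proves the claim.

So $P^\co$ is a 1-cartesian fibration. Its base change to $\Cc$ is $p$, as in the covariant case of Theorem~\ref{thm:main}. Hence its straightening extends $F$.
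\end{proof}

\section{An inventory of ingredients}

We close by listing the steps at which the two proofs differ.

\begin{center}\small\renewcommand{\arraystretch}{1.4}
\begin{tabular}{p{3.3cm}|p{4.2cm}|p{3.7cm}}
Step & In \cite{CLR} & Here\\\hline
Right fibrations on Hom-categories & Lifting 2-morphisms, under an extra hypothesis & An equivalence of slices (Lemma~\ref{lem:hom})\\
2-cocartesian lifts & Reduction to $(\infty,1)$-categories and \cite[Theorem~3.1]{HHLN} & Lemma~\ref{lem:hom}\\
Restriction to $\Cc^\op$ & The main theorem of \cite{BGN} & The Yoneda lemma (Lemma~\ref{lem:dual})\\
2-cartesian lifts & An embedding into presheaves & Lemma~\ref{lem:hom}
\end{tabular}
\end{center}

\end{document}
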